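\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ind}{ind}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Polynomiality of Gromov-Witten invariants of GKM graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The localization formula assigns Gromov-Witten invariants to an abstract GKM graph with a moment map. They are rational functions of the equivariant parameters, and Holmes and Muratore raised the problem of determining when they are well behaved. We show that they are polynomials, in all genera, if and only if finitely many explicit subgraphs of rank two have Thom classes. This is also equivalent to polynomiality of the genus-zero two-point invariants alone. In that case the invariants have a nonequivariant limit satisfying the Kontsevich-Manin axioms. We give a graph that has such a Gromov-Witten theory but does not come from any Hamiltonian manifold.
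\end{abstract}
\maketitle

\section{Introduction}
A torus action on a projective manifold $X$ is called \emph{GKM}, after \cite{GKM98}, if it has finitely many fixed points and finitely many one-dimensional orbits. These form a graph whose edges are labeled by weights. Virtual localization expresses every equivariant Gromov-Witten invariant of $X$ as a finite sum that depends only on this graph \cite{Kon95,GP99,LS17,HM25}, and the same holds for Hamiltonian GKM actions on compact symplectic manifolds \cite{Hir23}. The terms of the sum have many poles. They cancel because the sum is an equivariant integral over a compact moduli space.

Guillemin and Zara \cite{GZ01} studied GKM graphs as combinatorial objects in their own right, and the localization sum makes sense for these abstract graphs too \cite{LS18,HM25}. There is then no compact moduli space, and the poles may survive. Holmes and Muratore \cite{HM25} pointed out that it is unclear whether the resulting invariants satisfy the Kontsevich-Manin axioms. They proposed determining when the invariants are well behaved, as a source of obstructions to realizing a graph by a manifold, and they found a graph with nonpolynomial invariants. Holmes \cite{Hol26} analyzed when the contributions of certain small trees are polynomial. These results give necessary conditions. To our knowledge, the only general sufficient condition available so far has been the existence of a manifold.

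In this paper we give a necessary and sufficient condition. Choose a plane $P$ in the space of weights and a rational linear function $\xi$ on $P$, and keep only the edges whose weights $\alpha$ lie in $P$ and satisfy $\xi(\alpha)\in\Z$. We call a connected component of the result a \emph{slice}. A slice is \emph{perfect} if its cohomology has the dimensions predicted by Morse theory (Section \ref{sec:Slices}).

\medskip
\noindent\textbf{Theorem \ref{thm:Main}.} \emph{For a GKM graph $\Gamma$ with a moment map, the following are equivalent:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Every slice of $\Gamma$ is perfect.
\item All descendant Gromov-Witten invariants of $\Gamma$, in all genera, are polynomials.
\item The genus-zero primary invariants with two fixed-point insertions are polynomials.
\end{enumerate}}
\medskip

\begin{rem}
The existence of a moment map is exactly the condition for the sums defining the invariants to be finite (Remark \ref{rem:Finite}). Our graphs have no half-edges; we do not treat analogs of noncompact manifolds.
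\end{rem}

The theorem has three consequences.
\begin{itemize}
\item \textit{Polynomiality is a finite check.} A graph has finitely many slices, and perfection is a question of linear algebra. If no four weights at a vertex are coplanar, (I) just says that each slice has a single local minimum (Corollary \ref{cor:Small}).
\item \textit{Gromov-Witten theory without a target.} Under (I) we may set the equivariant parameters to zero, and obtain a system of Gromov-Witten classes in all genera (Corollary \ref{cor:Limit}).
\item \textit{The strength of the obstruction.} Polynomiality is not determined by the rational equivariant cohomology ring (Proposition \ref{prop:ExampleB}). It is also not sufficient for realizability: there is a $7$-valent graph with polynomial invariants that is not the graph of a Hamiltonian manifold (Proposition \ref{prop:ExampleA}).
\end{itemize}

We outline the proof. All poles lie on hyperplanes $\gamma=0$, which we treat one at a time. The difficulty is that the subtorus $\ker\gamma$ behaves as if it had nonisolated one-dimensional orbits. There are two steps.
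\begin{enumerate}
\item We merge the edges of a localization graph across the nodes whose smoothing weight is a multiple of $\gamma$. This reduces the problem to certain sums over directed paths in a slice. For actual torus actions, such chains of edges appear in the work of Okounkov-Pandharipande \cite{OP10} and as the ``combinable edges'' of Silversmith \cite{Sil16}.
\item The path sums satisfy a residue recursion of the kind introduced by Givental \cite{Giv96}. We show that, after division by an explicit product at each vertex, the recursion becomes the GKM congruence for the slice. It therefore has regular solutions exactly when the slice has Thom classes. Related path sums occur in the formulas of Guillemin-Zara for Thom classes \cite{GZ00}.
\end{enumerate}

\section{Conventions and background}\label{sec:Background}
This section defines GKM graphs, their slices, and their Gromov-Witten invariants. Fix a lattice $\Lambda$ of rank at least $2$, the character lattice of a torus $T$. Let $R=\Sym\Lambda_\Q$, graded with $\Lambda$ in degree one, and let $K$ be its field of fractions.

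\subsection{GKM graphs}\label{sec:GKM}
An oriented edge $e$ has a source $s(e)$, a target $t(e)$, and a reverse $\bar e$. We write $E_p$ for the set of oriented edges with source $p$.

\begin{Def}
A \emph{GKM graph} is a finite connected $n$-valent graph $\Gamma$, with a nonzero weight $\alpha_e\in\Lambda$ for each oriented edge, such that:
\begin{enumerate}
\item $\alpha_{\bar e}=-\alpha_e$.
\item The weights of the edges in $E_p$ are pairwise linearly independent.
\item For each $e$ there is a bijection $E_{s(e)}\to E_{t(e)}$, $f\mapsto f'$, with $e'=\bar e$ and $\alpha_{f'}=\alpha_f-a_f\alpha_e$ for some $a_f\in\Z$.
\end{enumerate}
\end{Def}
We fix such bijections, taking those for $e$ and $\bar e$ to be inverse to each other. Let $V$ be the vertex set. The \emph{cohomology} of $\Gamma$ is the graded ring
$$H(\Gamma)=\{\eta\in R^V:\ \alpha_e\text{ divides }\eta_{s(e)}-\eta_{t(e)}\text{ for all }e\}.$$
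Put $\varepsilon_p=\prod_{f\in E_p}\alpha_f$, and let $[p]\in H(\Gamma)$ take the value $\varepsilon_p$ at $p$ and $0$ elsewhere. Define
$$(\eta,\eta')=\sum_p\frac{\eta_p\eta'_p}{\varepsilon_p},\qquad\int_e\eta=\frac{\eta_{s(e)}-\eta_{t(e)}}{\alpha_e}.$$

\begin{lem}\label{lem:Duality}
The $R$-module $H(\Gamma)$ is reflexive, and the pairing identifies it with its dual.
\end{lem}
\begin{proof}
$H(\Gamma)$ is the intersection of its localizations at primes of height one, so it is reflexive and we may localize at such a prime $(\gamma)$. The edges with weight divisible by $\gamma$ are disjoint. The localization is an orthogonal sum, with a unimodular summand of rank one for each vertex not on such an edge, and a summand with basis $(1,1),(\gamma,0)$ for each such edge $pq$. In the second case $\varepsilon_p=\gamma u$ and $\varepsilon_q=-\gamma u'$, where $u\equiv u'\pmod\gamma$ are units. The Gram matrix has diagonal entries $(u'-u)/(\gamma uu')$ and $\gamma/u$, and off-diagonal entry $1/u$, so it is invertible over the local ring.
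\end{proof}

A \emph{curve class} is an integer combination of unoriented edges, modulo the combinations on which every class of degree one integrates to zero. A \emph{moment map} is a function $\mu:V\to\Lambda_\Q$ such that
$$\mu_{t(e)}-\mu_{s(e)}=\ell_e\alpha_e\quad\text{with }\ell_e>0$$
for all $e$. It gives each curve class $\beta=\sum d_e\,e$ an \emph{area} $\sum d_e\ell_e=-\int_\beta\mu$. From now on $\Gamma$ has a fixed moment map, scaled so that the $\ell_e$ are integers.

\subsection{Slices and Thom classes}\label{sec:Slices}
\begin{Def}
Let $P\subseteq\Lambda_\Q$ be a two-dimensional subspace, let $\xi_0:P\to\Q$ be linear, and let $L=\{\lambda\in\Lambda\cap P:\xi_0(\lambda)\in\Z\}$. Form the subgraph consisting of all vertices of $\Gamma$ and all edges with weight in $L$. Its connected components are called \emph{slices}.
\end{Def}
Along an edge of a slice $\Delta$, the bijection $f\mapsto f'$ preserves membership in $L$. Thus $\Delta$ is a GKM graph with weights in $P$. We form $H(\Delta)$ with coefficients in $\Sym P$.

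Let $\xi:P\to\Q$ be linear and nonzero on the weights of $\Delta$. Let $\varepsilon_p^-$ be the product of the weights of $\Delta$ at $p$ on which $\xi$ is negative, and let $\ind(p)$ be their number. A total order on the vertices is \emph{admissible} if $s(e)<t(e)$ whenever $\xi(\alpha_e)>0$. Admissible orders exist because of $\mu$. If a class vanishes at all vertices before $p$, then its value at $p$ is divisible by $\varepsilon_p^-$. Filtering by the order gives
\begin{equation}\label{eq:Morse}
\dim_\Q H^k(\Delta)\le\sum_{p\in\Delta}\max(k-\ind(p)+1,0).
\end{equation}

\begin{Def}
A slice $\Delta$ is \emph{perfect} if equality holds in \eqref{eq:Morse} for all $k$.
\end{Def}
For any given admissible order, this means that each vertex $p$ has a \emph{Thom class}: a class that vanishes before $p$ and has value $\varepsilon_p^-$ at $p$. The existence of Thom classes is the ``Morse package'' of \cite{GZ03}.

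Perfection does not depend on $\xi$, because the multiset of indices does not \cite{GZ01}. Indeed, when $\xi$ crosses a wall, some disjoint edges change direction, and the two ends of each exchange their indices.

\begin{prop}\label{prop:LowDegree}
A slice of valence $r$ is perfect if and only if equality holds in \eqref{eq:Morse} for $k\le r/2-1$. In particular, for $r\le3$ it is perfect if and only if it has exactly one vertex of index $0$.
\end{prop}
\begin{proof}
A graded reflexive module over $\Sym P$ is free. Perfection says that the multiset of degrees of a basis of $H(\Delta)$ equals the multiset of indices. These multisets have the same size. Both are symmetric under $k\mapsto r-k$, the first by Lemma \ref{lem:Duality} and the second by replacing $\xi$ with $-\xi$. So they are equal once their multiplicities agree for $k\le r/2-1$. Finally, $H^0(\Delta)=\Q$.
\end{proof}

\begin{rem}\label{rem:Geometric}
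If $\Gamma$ is the graph of a compact Hamiltonian GKM manifold, a slice is the graph of a component of the fixed locus of a closed subgroup. Equivariant Morse theory on that component provides Thom classes \cite{Kir84}, so every slice is perfect.
\end{rem}

\subsection{The graph sum}
Fix $g,m,\beta$ with $\beta\ne0$ or $2g-2+m>0$. A \emph{decorated graph} is a finite connected graph $G$ together with:
\begin{itemize}
\item a map to $\Gamma$, taking each vertex $v$ to a vertex $p_v$ and each edge to an edge,
\item a degree $d\ge1$ on each edge, such that the resulting curve class is $\beta$,
\item a genus $g_v\ge0$ at each vertex, with $h_1(G)+\sum g_v=g$, and
\item an assignment of the markings $1,\dots,m$ to vertices.
\end{itemize}
A flag of $G$ at $v$, of degree $d$ over $e\in E_{p_v}$, has \emph{weight} $w=\alpha_e/d$. We use the convention $\prod_{j=0}^{a}c_j=\prod_{j=a+1}^{-1}c_j^{-1}$ for $a<0$. The edge and vertex factors are
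\begin{align*}
\mathbf E(e,d)&=\frac{(-1)^d}{d\,(d!)^2w^{2d}}\prod_{f\in E_{s(e)}\smallsetminus\{e\}}\Bigl(\prod_{j=0}^{da_f}(\alpha_f-jw)\Bigr)^{-1},\\
\mathbf V(p,g)&=\frac1{\varepsilon_p}\prod_{f\in E_p}\bigl(\alpha_f^g-\lambda_1\alpha_f^{g-1}+\dots+(-1)^g\lambda_g\bigr),
\end{align*}
where the $\lambda_i$ are the Hodge classes. One has $\mathbf E(e,d)=\mathbf E(\bar e,d)$.

Let $\Mbar_v$ be the moduli space of stable curves of genus $g_v$, pointed by the flags and markings at $v$. Let $\Mbar_G$ be the product of these spaces over the stable vertices. Attaching a rational curve for each edge gives a family $C_G\to\Mbar_G$ of prestable curves. If $2g-2+m>0$, we may pull back a class $\kappa\in H^*(\Mbar_{g,m},\Q)$ by stabilizing $C_G$. Otherwise we take $\kappa=1$.

\begin{Def}
For $\eta_1,\dots,\eta_m\in H(\Gamma)$, the \emph{Gromov-Witten invariant} $\langle\kappa;\psi^{k_1}\eta_1,\dots,\psi^{k_m}\eta_m\rangle_{g,\beta}\in K$ is
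\begin{equation}\label{eq:GW}
\sum_G\frac1{|\Aut G|}\prod_{\text{edges}}\mathbf E(e,d)\int_{\Mbar_G}\kappa\prod_v\Bigl(\mathbf V(p_v,g_v)\prod_{\text{flags at }v}\frac{\varepsilon_{p_v}}{w-\psi}\prod_{i\text{ at }v}(\eta_i)_{p_v}\psi_i^{k_i}\Bigr).
\end{equation}
At an unstable vertex, the product of the factors $(w-\psi)^{-1}$ and $\psi_i^{k_i}$ is replaced by
\begin{equation}\label{eq:Unstable}
w,\qquad\frac1{w+w'},\qquad(-w)^{k_i},
\end{equation}
according as the vertex has one flag, two flags, or one flag and the marking $i$. We omit $\kappa$ when it is $1$.
\end{Def}
For the graph of a projective GKM manifold, \eqref{eq:GW} is the virtual localization formula \cite{GP99,LS17}. The same formula applies to noncompact algebraic GKM manifolds, where some elements of $E_p$ are noncompact directions that are never covered \cite{LS17}. We will need this only for a sum of line bundles on $\PP^1$.

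\begin{rem}\label{rem:Finite}
The sum \eqref{eq:GW} is finite because edges have positive area. If a GKM graph has no moment map, then by linear programming duality some nonzero nonnegative integer combination of edges has class zero. Add multiples of it to the degrees of a decorated graph that covers all edges. This produces infinitely many terms in a single class.
\end{rem}

\section{Regrouping the graph sum along a hyperplane}\label{sec:Regroup}
In this section we collect the terms of \eqref{eq:GW} into groups, and isolate the part of each group that can have a pole along a given hyperplane.

Fix a nonzero $\gamma\in\Lambda_\Q$ and a splitting $\Lambda_\Q=\Lambda'\oplus\Q\gamma$. Let $\Bbbk$ be the field of fractions of $\Sym\Lambda'$, and let $\OO=\Bbbk[[\gamma]]$, so that $K\subset\Bbbk((\gamma))$. Every denominator in \eqref{eq:GW} is a product of elements of $\Lambda_\Q$. Hence an invariant is a polynomial if and only if it lies in $\OO$ for every choice of $\gamma$.

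An edge is \emph{horizontal} if its weight lies in $\Q\gamma$, and \emph{transverse} otherwise. The horizontal edges of $\Gamma$ are disjoint. A \emph{fixed component} $F$ is either a horizontal edge or a vertex lying on no horizontal edge. Let
$$A=\{a\in\OO^V:\ a_p\equiv a_q\pmod\gamma\text{ for each horizontal edge }pq\}=\bigoplus_FA_F.$$
The ring $A$ contains $H(\Gamma)$, and it is self-dual by the proof of Lemma \ref{lem:Duality}.

\begin{Def}
Let $\omega\in\Lambda'$ be nonzero. An \emph{arrow of slope $\omega$} is an oriented edge $e$ with
$$\alpha_e=d_e(\omega+x_e),\qquad d_e\in\Z_{>0},\quad x_e\in\Q\gamma.$$
A \emph{chain of slope $\omega$} is a nonempty directed path $c=(e_1,\dots,e_r)$ of such arrows. We write $s(c)$ and $t(c)$ for its ends, and $x_c^-=x_{e_1}$, $x_c^+=x_{e_r}$. Its class is $\sum d_{e_i}e_i$, and we put
$$\wt(c)=\prod_{i=1}^r\mathbf E(e_i,d_{e_i})\prod_{i=1}^{r-1}\frac{\varepsilon_{t(e_i)}}{x_{e_{i+1}}-x_{e_i}}.$$
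\end{Def}
By pairwise independence, the arrows of slope $\omega$ that enter or leave a given vertex have distinct values of $x_e$. So $\wt(c)$ is defined.

\begin{lem}\label{lem:Class}
The class of a chain depends only on its slope and on the fixed components containing its ends. These two components are distinct. In particular, there are finitely many chains of each slope.
\end{lem}
\begin{proof}
For $\eta\in H^1(\Gamma)$ we have $\eta_{s(c)}-\eta_{t(c)}\equiv\bigl(\int_c\eta\bigr)\omega\pmod\gamma$, and $\eta$ is constant modulo $\gamma$ on each fixed component. This proves the first claim, and $\eta=\mu$ gives the second.
\end{proof}

\begin{Def}
A triple $(F,F',\omega)$ is \emph{regular} if for all $i,j\ge0$ the tensor
\begin{equation}\label{eq:Tensor}
\sum_c\wt(c)\,(x_c^-)^i(x_c^+)^j\,[s(c)]\otimes[t(c)]
\end{equation}
lies in $A_F\otimes_\OO A_{F'}$. Here $c$ runs over the chains of slope $\omega$ from $F$ to $F'$.
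\end{Def}

Let $G$ be a decorated graph. Call a vertex \emph{resonant} if it has genus zero, no markings, and exactly two flags, both transverse, whose weights satisfy $w+w'\in\Q\gamma$. Joining transverse edges at resonant vertices produces paths. Once oriented, each is a chain, and none closes up by Lemma \ref{lem:Class}. The edges and resonant vertices of such a chain $c$ contribute exactly $\wt(c)$ to \eqref{eq:GW}.

Remove the interiors of these chains, and call the remaining connected components \emph{blocks}. A block is a decorated graph over a fixed component. Its \emph{special points} are its markings and the chain ends attached to it. The \emph{coarse graph} of $G$ has:
\begin{itemize}
\item a vertex for each block, labeled by its fixed component, total genus, degree, and markings, and
\item an edge for each chain, whose two orientations are labeled by their slopes $\omega$ and $-\omega$.
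\end{itemize}
By Lemma \ref{lem:Class}, the coarse graph determines $\beta$.

\begin{prop}\label{prop:Regroup}
Let $\bar G$ be a coarse graph. Suppose that, for some orientation of its edges, the triple $(F,F',\omega)$ of each edge is regular. Then the sum of the terms of \eqref{eq:GW} with coarse graph $\bar G$ lies in $\OO$.
\end{prop}
\begin{proof}
The graphs $G$ in question are obtained by choosing a chain for each edge of $\bar G$ and a block for each vertex, so that the positions in $\Gamma$ of the chain ends match. Such a choice creates no resonant vertex outside the chains. Indeed, such a vertex would be an entire block, and this would be visible in $\bar G$. By the orbit-stabilizer formula, our sum is $1/|\Aut\bar G|$ times the sum over these choices, where each block is weighted by the inverse order of its group of automorphisms fixing the special points.

A chain end at $p$, with flag weight $w$, enters its block as the insertion $[p]/(w-\psi)$. The factor $[p]$ enforces the matching of positions. Here $w=\omega+x_c^-$ or $w=-\omega-x_c^+$, so $(w-\psi)^{-1}$ is a power series in $x_c^\pm$ and $\psi$ with coefficients in $\Bbbk$. Call a block \emph{unstable} if it is a single unstable vertex. For such a block the factors \eqref{eq:Unstable} are also power series in the $x_c^\pm$ over $\Bbbk$, since the vertex is not resonant.

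Expand all these series. They converge $\gamma$-adically in each of the finitely many terms, because $x_c^\pm\in\Q\gamma$, and $\psi$ is either nilpotent or replaced by an element of $\Q\gamma$. For a fixed monomial, the sum over chains gives the tensors \eqref{eq:Tensor}. By hypothesis, it therefore suffices to show that the sum over blocks lies in $\OO$ when every special point carries an insertion from $A_F[\psi]$, or from $A_F$ if the block is unstable.

An unstable block contributes $\sum_{p\in F}a_p/\varepsilon_p$ for some $a\in A_F$, and this lies in $\OO$.

For the other blocks, regard $F$ as a point or as $\PP^1$. The transverse weights define a sum $N_F$ of equivariant line bundles on $F$. On $\PP^1$, the summand for $f$ has weights $\alpha_f$ and $\alpha_{f'}$ at the two poles. After a finite cover, $T=T'\times\C^*$, corresponding to $\Lambda_\Q=\Lambda'\oplus\Q\gamma$. The factor $T'$ acts trivially on $F$, and $A_F=H^*_{\C^*}(F)\otimes_{\Q[\gamma]}\OO$. By virtual localization, the sum over these blocks is a $\C^*$-equivariant integral over the virtual class of
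$$\prod_b\Mbar_{g_b,m_b}(F_b,d_b).$$
The integrand is the product of the insertions, the classes $e_T(R\pi_*\mathrm{ev}^*N_{F_b})^{-1}$, and the pullback of $\kappa$ under gluing and stabilization. Since $T'$ acts on $N_F$ with nonzero weights, the inverse Euler classes are power series over $\Bbbk$ in $\C^*$-equivariant Chern characters. The moduli spaces are proper, so each homogeneous $\C^*$-equivariant class integrates to a homogeneous element of $\Q[\gamma]$. Hence the integral lies in $\Bbbk[[\gamma]]$.
\end{proof}

\section{Sums over chains and Thom classes}\label{sec:Chains}
We keep $\gamma$ and $\Lambda'$, and fix a slope $\omega$. Let $P=\Q\omega\oplus\Q\gamma$, and let $\xi_0$ be the coefficient of $\omega$, so that $L=\Lambda\cap(\Z\omega+\Q\gamma)$. Let $\Delta$ be one of the corresponding slices. Its edges are arrows of slope $\omega$, their reverses, and horizontal edges. In this section all vertices lie in $\Delta$, and $A$ denotes the sum of the $A_F$ with $F\subseteq\Delta$. Our goal is the following.

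\begin{thm}\label{thm:Chains}
If $\Delta$ is perfect, then $(F,F',\omega)$ is regular for all $F,F'\subseteq\Delta$. The converse holds if $\Delta$ has no horizontal edges.
\end{thm}

\subsection{The recursion}
Introduce a variable $x$, and the rings
$$S=\Bbbk[[\gamma,x]]\subset B=\Bbbk((x))[[\gamma]].$$
Let $a=(a_q)$ be a collection of elements of $S$. Consider collections $\Phi=(\Phi_q)$ such that
\begin{equation}\label{eq:Recursion}
\Phi_q=a_q+\sum_{t(e)=q}\frac{\rho_e}{x-x_e},\qquad\rho_e=\varepsilon_{t(e)}\,\mathbf E(e,d_e)\,\Phi_{s(e)}(x_e),
\end{equation}
where $e$ runs over arrows and $\rho_e\in\Bbbk((\gamma))$. The arrows form no directed cycle, so there is exactly one solution. Iterating \eqref{eq:Recursion} gives
\begin{equation}\label{eq:Solution}
\Phi_q=a_q+\sum_{j\ge0}x^{-j-1}\,\varepsilon_q\sum_{t(c)=q}\wt(c)\,a_{s(c)}(x_c^-)\,(x_c^+)^j.
\end{equation}

We now write down one solution in closed form. Choose a function $\nu:\Lambda_\Q\to\Z$ with $\nu(0)=0$ and $\nu(\lambda+j\omega+c\gamma)=\nu(\lambda)+j$ for $j\in\Z$ and $c\in\Q$. Let $\lambda\mapsto\lambda^\flat$ be the ring homomorphism $\Sym P\to S$ with $\omega^\flat=-x$ and $\gamma^\flat=\gamma$. Thus $\alpha_e^\flat=d_e(x_e-x)$ for an arrow $e$. Define
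$$\Pi_p=\prod_{f\in E_p}\ \prod_{j=0}^{\nu(\alpha_f)}\bigl(\alpha_f-j(\omega+x)\bigr),\qquad W_p=\prod_{f\in E_p,\ \alpha_f\in L}\alpha_f^\flat,\qquad\theta_p=\frac{\Pi_p}{W_p}.$$
Note that $\Pi_p$ involves all edges of $\Gamma$ at $p$. Let $D_p=\prod_{t(e)=p}(x-x_e)$, the product over arrows entering $p$.

\begin{lem}\label{lem:Theta}
The functions $\theta_p$ have the following properties.
\begin{enumerate}
\item $\theta_p=U_p/D_p$, where $U_p$ is a unit of $S$.
\item If $pq$ is a horizontal edge, then $\theta_p\equiv\theta_q\pmod{\gamma B}$.
\item If $e$ is an arrow from $p$ to $q$, then $\Res_{x=x_e}\theta_q=\varepsilon_q\,\mathbf E(e,d_e)\,\theta_p(x_e)$, and this is nonzero.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The factor $\alpha_f-j(\omega+x)$ is a unit of $S$ unless $\alpha_f\in L$ and $j=\nu(\alpha_f)$, in which case it equals $\alpha_f^\flat$. This value of $j$ occurs in $\Pi_p$ exactly when $\nu(\alpha_f)\ge0$. The factors of $W_p$ that do not cancel are those with $\nu(\alpha_f)<0$, and they come from the arrows entering $p$.

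(2) The factor of the horizontal edge cancels between $\Pi_p$ and $W_p$, and similarly at $q$. The other factors are units of $B$. They correspond modulo $\gamma$ under $f\mapsto f'$, since $\alpha_{f'}-\alpha_f\in\Q\gamma$.

(3) Write $d=d_e$ and $w=\omega+x_e=\alpha_e/d$. For $f\ne e$ we have $\alpha_{f'}=\alpha_f-da_fw$ and $\nu(\alpha_{f'})=\nu(\alpha_f)-da_f$. Therefore
$$\frac{\prod_{j=0}^{\nu(\alpha_{f'})}(\alpha_{f'}-jw)}{\prod_{j=0}^{\nu(\alpha_f)}(\alpha_f-jw)}=\frac{\alpha_{f'}}{\prod_{j=0}^{da_f}(\alpha_f-jw)},$$
and none of the factors vanishes. The part of $\Pi_p$ coming from $e$ has a simple zero at $x_e$, with derivative $-d\cdot d!\,w^d$. The part of $\Pi_q$ coming from $\bar e$ has the value $(-1)^{d-1}/((d-1)!\,w^{d-1})$ there. Since $\alpha_{\bar e}=-dw$, we obtain
$$-\frac{\Pi_q(x_e)}{\Pi_p'(x_e)}=\varepsilon_q\,\mathbf E(e,d).$$
If $\alpha_f\in L$, then $\alpha_{f'}^\flat$ and $\alpha_f^\flat$ agree at $x=x_e$. Hence $W_q'(x_e)=-W_p'(x_e)\ne0$. The claim follows, because $\Res_{x=x_e}\theta_q=\Pi_q(x_e)/W_q'(x_e)$ and $\theta_p(x_e)=\Pi_p'(x_e)/W_p'(x_e)$.
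\end{proof}

For $\Phi\in B$, let $\Phi^+\in S$ be its part with nonnegative powers of $x$.

\begin{cor}\label{cor:Gauge}
Let $\varphi=(\varphi_p)$ be a collection of elements of $S$. Then $\Phi=(\theta_p\varphi_p)$ solves \eqref{eq:Recursion} with $a=\Phi^+$ if and only if $\varphi_{s(e)}(x_e)=\varphi_{t(e)}(x_e)$ for every arrow $e$.
\end{cor}
\begin{proof}
Weierstrass division of $U_q\varphi_q$ by $D_q$, followed by partial fractions, puts $\Phi_q$ in the form $\Phi_q^++\sum\rho_e/(x-x_e)$. Here $\rho_e=\varphi_q(x_e)\Res_{x=x_e}\theta_q$. Now apply Lemma \ref{lem:Theta}(3).
\end{proof}

\subsection{Regular solutions}
\begin{proof}[Proof of Theorem \ref{thm:Chains}]
Let $\mathcal H$ be the $S$-module spanned by the collections $\eta^\flat$, for $\eta\in H(\Delta)$. If $\varphi\in\mathcal H$, then $\theta\varphi$ solves \eqref{eq:Recursion} by Corollary \ref{cor:Gauge}. By Lemma \ref{lem:Theta}(1) and (2), the coefficient of every power of $x$ in $\theta\varphi$ lies in $A$.

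Suppose that $\Delta$ is perfect. We claim that the additive map
\begin{equation}\label{eq:Onto}
\mathcal H\to A[[x]],\qquad\varphi\mapsto(\theta\varphi)^+
\end{equation}
is surjective. Take $\xi$ generic and close to $\xi_0$. Order the vertices $q$ by $\xi_0(\mu_q-\mu_{q_0})$, for a base vertex $q_0$. Break ties so that the two ends of each horizontal edge are consecutive, in the order prescribed by $\xi$. This order is admissible. Let $\tau^q$ be the Thom class of $q$. Its value at $q$ satisfies
$$\theta_q\,(\tau^q_q)^\flat\in\begin{cases}\gamma S^\times&\text{if $q$ is the later end of a horizontal edge,}\\ S^\times&\text{otherwise.}\end{cases}$$
Let $a\in A[[x]]$ vanish at all vertices before $q$. In the first case $a_q\in\gamma S$, because $a$ vanishes at the earlier end. So in both cases there is $\sigma\in S$ with $a_q=\sigma\theta_q(\tau^q_q)^\flat$. Then $a-(\sigma\theta(\tau^q)^\flat)^+$ lies in $A[[x]]$ and vanishes up to and including $q$. Repeating this proves the claim.

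Now take $a=bx^i$ with $b\in A$. By \eqref{eq:Onto} and uniqueness, the solution \eqref{eq:Solution} has the form $\theta\varphi$ with $\varphi\in\mathcal H$. Its coefficient of $x^{-j-1}$ therefore lies in $A$. This coefficient is obtained by pairing $b$ with the first factor of \eqref{eq:Tensor}, summed over $F$ and $F'$. Since $b$ is arbitrary and $A$ is self-dual, the tensors \eqref{eq:Tensor} lie in $A_F\otimes A_{F'}$.

For the converse, assume that there are no horizontal edges and that all triples are regular. Use $\xi=\xi_0$, so that $\ind(p)=\deg D_p$. Fix $p$, and let $\Phi$ solve \eqref{eq:Recursion} with $a_p=1$ and $a_q=0$ for $q\ne p$. Then $\Phi_p=1$, and $\Phi_q=0$ for $q$ before $p$. By regularity and \eqref{eq:Solution}, the polynomials $D_q\Phi_q$ have coefficients in $\OO$. Thus
$$\varphi_q:=\Phi_q/\theta_q=D_q\Phi_q/U_q$$
lies in $S$. By Corollary \ref{cor:Gauge}, $\varphi_{s(e)}-\varphi_{t(e)}$ is divisible by $\alpha_e^\flat$ for every arrow $e$. The same then holds for each homogeneous part of $\varphi$ in the variables $\gamma,x$. The part of degree $\ind(p)$ is a class in $H(\Delta)\otimes_\Q\Bbbk$. It vanishes before $p$, and its value at $p$ is a nonzero scalar multiple of $D_p$. Hence Thom classes exist over $\Bbbk$. The dimensions in \eqref{eq:Morse} are unchanged by field extension, so $\Delta$ is perfect.
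\end{proof}

\section{Characterization of polynomiality}\label{sec:Main}
In this section we combine Sections \ref{sec:Regroup} and \ref{sec:Chains}.

\begin{thm}\label{thm:Main}
For a GKM graph $\Gamma$ with a moment map, the following are equivalent:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Every slice of $\Gamma$ is perfect.
\item Every invariant $\langle\kappa;\psi^{k_1}\eta_1,\dots,\psi^{k_m}\eta_m\rangle_{g,\beta}$ lies in $R$.
\item $\langle[p],[q]\rangle_{0,\beta}$ lies in $R$ for all vertices $p\ne q$ and all $\beta\ne0$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (I), and fix $\gamma$. Every chain lies in one of the slices determined by $\gamma$ and its slope, so every triple is regular by Theorem \ref{thm:Chains}. By Proposition \ref{prop:Regroup}, every invariant lies in $\OO$. Since $\gamma$ is arbitrary, (II) follows. Clearly (II) implies (III).

Assume (III), and let $\Delta$ be a slice defined by $(P,\xi_0)$. Adding to $\xi_0$ a linear function that is integral on $\Lambda\cap P$ does not change $L$. We may therefore assume that $\xi_0\ne0$, and that $\xi_0$ vanishes on no weight of $\Gamma$ lying in $P$. Let $\gamma$ span $\ker\xi_0$, and choose $\Lambda'$ to contain a vector of $P$ on which $\xi_0=1$. There are now no horizontal edges. The fixed components are the vertices, and each $\varepsilon_p$ is a unit of $\OO$. By Theorem \ref{thm:Chains}, it suffices to show that every triple $(p,q,\omega)$ is regular, for every slope $\omega$.

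We may assume that there is a chain of slope $\omega$ from $p$ to $q$. All such chains have the same class $\beta$, and we use induction on its area $\ell$. For a chain $c=(e_1,\dots,e_r)$ write $w_i=\omega+x_{e_i}$. For $\phi\in\OO[w,w']$ put
$$X(\phi)=\sum_c\wt(c)\,\phi(w_1,w_r).$$
We must show that $X(\phi)\in\OO$.

First consider the coarse graphs contributing to $\langle[p],[q]\rangle_{0,\beta}$. Those with at least two edges involve only chains of smaller area. They contribute elements of $\OO$, by induction and Proposition \ref{prop:Regroup}. A contributing coarse graph with one edge has the first marking at $p$ and the second at $q$. Its slope is determined by the congruence $\mu_q-\mu_p\equiv\ell\omega\pmod\gamma$, so it is unique. It contributes $\varepsilon_p\varepsilon_qX(1)$. By (III), we conclude that $X(1)\in\OO$.

Next let $\ell_i=d_{e_i}\ell_{e_i}$. The average $\bar w=\sum_i\ell_iw_i/\ell=(\mu_q-\mu_p)/\ell$ does not depend on $c$, and
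$$\bar w-w_1=\sum_{i=1}^{r-1}\frac{\ell_{i+1}+\dots+\ell_r}{\ell}(w_{i+1}-w_i),\qquad w_r-\bar w=\sum_{i=1}^{r-1}\frac{\ell_1+\dots+\ell_i}{\ell}(w_{i+1}-w_i).$$
If $c$ is cut at $p'=t(e_i)$ into chains $c'$ and $c''$, then
$$\wt(c)\,(w_{i+1}-w_i)=\wt(c')\,\varepsilon_{p'}\,\wt(c'').$$
The areas of $c'$ and $c''$ are less than $\ell$, and depend only on $p'$ by Lemma \ref{lem:Class}. Hence for a monomial $\phi$, both $X((w-\bar w)\phi)$ and $X((w'-\bar w)\phi)$ are $\OO$-linear combinations of products of sums for the triples $(p,p',\omega)$ and $(p',q,\omega)$. They lie in $\OO$ by induction. It follows that $X(\phi)-\phi(\bar w,\bar w)X(1)\in\OO$ for all $\phi$. This completes the induction and proves (I).
\end{proof}

Together with Proposition \ref{prop:LowDegree}, this gives:
\begin{cor}\label{cor:Small}
Suppose that no four weights at a vertex of $\Gamma$ lie in a plane. Then the Gromov-Witten invariants of $\Gamma$ are polynomials if and only if each slice has exactly one vertex of index $0$.
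\end{cor}

\section{The Kontsevich-Manin axioms}\label{sec:Axioms}
In this section we check that poles are the only obstruction to the axioms of \cite{KM94}. For $2g-2+m>0$, define $\Omega_{g,m,\beta}(\eta_1,\dots,\eta_m)\in H^*(\Mbar_{g,m})\otimes K$ by requiring its integral against $\kappa$ to be $\langle\kappa;\eta_1,\dots,\eta_m\rangle_{g,\beta}$. It is a sum of pushforwards from the spaces $\Mbar_G$.

\begin{prop}\label{prop:Axioms}
For any GKM graph with a moment map, the classes $\Omega_{g,m,\beta}$ satisfy the Kontsevich-Manin axioms over $K$, with diagonal class $\sum_p[p]\otimes[p]/\varepsilon_p$.
\end{prop}
\begin{proof}
Effectivity, symmetry, grading, and the formula for $\beta=0$ can be read off from \eqref{eq:GW}. For the other axioms we follow \cite{Beh97}, one graph at a time. A finite cover of $T$ acts on the family $C_G$, rotating the component of each edge with the flag weights. We work equivariantly.

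Consider the pullback of the term of $G$ along a gluing map to $\Mbar_{g,m}$. On the stack of prestable curves, the smoothing parameter of a node of the stabilization is the product of the smoothing parameters of the nodes along the chain contracted to it. The pullback is therefore a sum over nodes of the given type in the fibers of $C_G$. These are of two kinds.
\begin{itemize}
\item A node that appears over a boundary divisor of some $\Mbar_v$. There $\mathbf V(p_v,g_v)$ restricts to $\varepsilon_{p_v}$ times the vertex factors of the normalization.
\item A node present in every fiber, lying over $p$. It contributes the excess class $w-\psi$ or $w+w'$. This cancels its denominator in \eqref{eq:GW} and leaves a factor $\varepsilon_p$.
\end{itemize}
Cutting the node yields a decorated graph, or a pair of them, with two new markings over the same vertex $p$. Gluing the markings is inverse to this operation, and $\varepsilon_p$ is the value of the diagonal class at $(p,p)$. This proves the splitting and genus reduction axioms.

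Now add a marking with insertion $\eta$ at a vertex $v$ of $G$. If $v$ is stable, the new integrand lives on the universal curve over $\Mbar_v$. It is the pullback of the old one times $\eta_{p_v}(1+\sum\delta/w)$, where the sum is over the flags at $v$ and $\delta$ is the section given by the flag. If $v$ is unstable, \eqref{eq:Unstable} shows that the factor is $\eta_{p_v}\sum1/w$. The sum of these factors over $v$ is the localization of $\eta\cap[C_G]$. For $\eta=1$ this gives the fundamental class axiom. For $\eta$ of degree one, its integral over a fiber is $\int_\beta\eta$, which gives the divisor axiom.
\end{proof}

\begin{cor}\label{cor:Limit}
Suppose that every slice of $\Gamma$ is perfect. Then setting the equivariant parameters to zero defines classes
$$(H(\Gamma)\otimes_R\Q)^{\otimes m}\to H^*(\Mbar_{g,m},\Q)$$
satisfying the Kontsevich-Manin axioms. In particular, $H(\Gamma)\otimes_R\Q$ has an associative big quantum product.
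\end{cor}
\begin{proof}
We use a theorem of Guillemin-Zara \cite{GZ03}; see also \cite{McD14}. It states that a GKM graph, acyclically oriented by a generic linear function, has Thom classes at all vertices if for every plane $P$ the components of the subgraph with weights in $P$ do. These components are the slices with $\xi_0=0$. Thus $H(\Gamma)$ is a free $R$-module. By Lemma \ref{lem:Duality}, the diagonal class lies in $H(\Gamma)\otimes_RH(\Gamma)$. By Theorem \ref{thm:Main}, the identities of Proposition \ref{prop:Axioms} hold over $R$, so they can be specialized.
\end{proof}

\section{Two examples}\label{sec:Examples}
We compare polynomiality with realizability, using graphs that fiber over a triangle with monodromy. Twisted fibrations of this kind, with fiber $\PP^1$, were studied by Goertsches-Konstantis-Zoller \cite{GKZ20}.

Let $\Lambda=\Z^2$, and let $v_0=(1,0)$, $v_1=(-1,1)$, $v_2=(0,-1)$. These vectors sum to zero, and any two form a basis. Choose $z_0,z_1,z_2\in\Lambda$ with $z_{i+1}-z_i=v_i$ cyclically. For $k\in\Z^3$ and $0\le i\le3$, put
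$$y_i(k)=\sum_{j<i}k_jv_j-\sum_{j\ge i}k_jv_j.$$
Then $y_{i+1}-y_i=2k_iv_i$ and $y_3=-y_0$. Choose three vectors $k$ congruent modulo $2$ to the three standard basis vectors, and call the resulting sequences $a_i,b_i,c_i$. Modulo $2\Lambda$ we have $a_i\equiv v_0$, $b_i\equiv v_1$, and $c_i\equiv v_2$.

Let $\Gamma_7$ have the $18$ vertices $(i,y)$ with $i\in\Z/3$ and $y\in\{\pm a_i,\pm b_i,\pm c_i\}$, and the following edges.
\begin{itemize}
\item \emph{Fiber edges} from $(i,y)$ to $(i,y')$, of weight $y'-y$ if $y'\ne\pm y$, and of weight $-y$ if $y'=-y$. For each $i$ these form the graph of a five-dimensional quadric.
\item \emph{Base edges} of weight $2v_i$ from $(i,\pm a_i)$ to $(i+1,\pm a_{i+1})$ for $i=0,1,2$, and likewise for $b$ and $c$.
\end{itemize}
We choose the three vectors $k$ generically in their congruence classes, so that the weights at each vertex are pairwise independent. The bijections $f\mapsto f'$ come from those of the quadric and the triangle. For large $N$, the function $\mu(i,y)=Nz_i+y$ is a moment map.

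\begin{prop}\label{prop:ExampleA}
All Gromov-Witten invariants of $\Gamma_7$ are polynomials, but $\Gamma_7$ is not the GKM graph of a compact Hamiltonian manifold.
\end{prop}
\begin{proof}
The lattices $L$ are the kernels of homomorphisms $\chi:\Lambda\to\Q/\Z$. If $\chi$ has order greater than $2$, then $L$ contains at most one of the vectors $2v_i$. Each slice then lies over a single edge of the triangle. It is a slice of the graph of a quadric bundle over $\PP^1$, so it is perfect by Remark \ref{rem:Geometric}.

If $\chi=0$, the slice is $\Gamma_7$. If $\chi$ has order $2$, then $L$ contains exactly one $v_i$, say $v_2$. There are then two slices, with fibers $\{\pm a_i,\pm b_i\}$ and $\{\pm c_i\}$. For these three slices, the fibers are the graphs of quadrics of dimensions $5$, $2$, and $1$. Consider respectively the functions
$$1,y,\dots,y^5;\qquad 1,\ y,\ a_ib_i/y,\ y^2;\qquad 1,y.$$
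They are classes on the slice; for $a_ib_i/y$ this uses $a_3b_3=a_0b_0$. They are linearly independent on each fiber, and their degrees are the indices of the vertices of that fiber. Their products with $1,z_i,z_i^2$ are therefore linearly independent over $R$, and their degrees are the indices of the vertices of the slice. So equality holds in \eqref{eq:Morse}, and Theorem \ref{thm:Main} applies.

Suppose that $\Gamma_7$ comes from a compact Hamiltonian manifold. The edges with weight in $2\Lambda$ are exactly the base edges. They form three hexagons, each covering the triangle twice. Each hexagon is the graph of a connected component of the fixed locus of the $2$-torsion subgroup of the torus. On this compact symplectic manifold, a generic component of the moment map has two isolated local minima. This is impossible by \cite{Ati82}.
\end{proof}

Let $\Gamma_3$ be the $3$-valent subgraph on the vertices $(i,\pm a_i)$. Let $\Gamma_3'$ be the same graph with base weights $v_i$ in place of $2v_i$. The two graphs have the same ring $H(\Gamma)$ and the same moment maps.

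\begin{prop}\label{prop:ExampleB}
All Gromov-Witten invariants of $\Gamma_3'$ are polynomials, but some genus-zero two-point invariant of $\Gamma_3$ is not.
\end{prop}
\begin{proof}
We apply Corollary \ref{cor:Small} and Theorem \ref{thm:Main}. The graph $\Gamma_3'$ has one vertex of index $0$. Its other slices lie over a single edge of the triangle, so they are slices of the graph of a Hirzebruch surface. In $\Gamma_3$, take $\chi$ of order $2$ with $\chi(v_0)\ne0$. The resulting slice is the hexagon, which has two vertices of index $0$.
\end{proof}

\end{document}
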